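\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Con}{\alg{Con}}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\V}{\mathscr V}
\newcommand{\K}{\mathscr K}
\newcommand{\KB}{\mathscr K_{\mathrm B}}
\newcommand{\KP}{\mathscr K_{\mathrm P}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{The Five Finitely Based Congruence Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that exactly five congruence varieties are finitely based: the trivial variety, the distributive lattices, all lattices, and two proper nonmodular varieties that arise from four-element algebras. This gives a complete solution to a problem of J\'onsson.
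\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a variety $\V$ of algebras, write $\Con(\V)$ for the class of congruence lattices of its members. The lattice variety generated by this class is the \emph{congruence variety} of $\V$. It is \emph{proper} if it does not contain all lattices. Nation~\cite{Nation} discovered that not every lattice variety is a congruence variety, and Freese and J\'onsson~\cite{FJ} showed that the variety of modular lattices is not one. Polin~\cite{Polin} found the first proper congruence variety that is not modular. Day and Freese~\cite{DF} proved that his example is contained in every nonmodular congruence variety.

Three congruence varieties are finitely based for obvious reasons: the trivial variety, the distributive lattices, and all lattices. J\'onsson \cite[Problem~9.12]{Jonsson} asked whether there are others. Freese~\cite{Freese94} showed that there are no other modular ones, and Freese and Lipparini extended this as follows. Recall that a lattice is \emph{join semidistributive} if $x\join y=x\join z$ implies $x\join y=x\join(y\meet z)$. Meet semidistributivity is the dual condition.

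\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{FL}}]\label{thm:FL}
Every finitely based proper congruence variety is join semidistributive.
\end{theorem}

In this paper we settle all the remaining cases. Put $u=(a\meet b)\join(a\meet c)$ and $v=a\meet(b\join c)$, and consider the identities
\begin{align}
x\meet(y\join v)&\le y\join u\join(x\meet v),\tag{B}\\
x\meet(y\join z)&\le z\join\big(x\meet(y\join(x\meet z))\big).\tag{P}
\end{align}
Let $\KB$ be the lattice variety defined by (B), and $\KP$ the one defined by (B) and~(P).

\begin{theorem}\label{thm:five}
There are exactly five finitely based congruence varieties. In increasing order they are the trivial variety, the variety of distributive lattices, $\KP$, $\KB$, and the variety of all lattices.
\end{theorem}

No finiteness assumption is made on the varieties of algebras. The variety $\KP$ turns out to be the congruence variety of Polin's variety. The proof also shows that the converse of Theorem~\ref{thm:FL} fails for an eight-element algebra, and that one can decide whether a finite algebra generates a variety whose congruence variety is finitely based.

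We deduce Theorem~\ref{thm:five} from Theorem~\ref{thm:FL} and the following statements.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[\quad\normalfont(1)]
\item $\KP$ and $\KB$ are distinct, nonmodular, join semidistributive congruence varieties. Every nondistributive, join semidistributive congruence variety contains $\KP$.
\item A join semidistributive congruence variety that is not contained in $\KB$ is not finitely based.
\item A congruence variety strictly between $\KP$ and $\KB$ is not finitely based.
\end{enumerate}
\end{theorem}

The proof rests on two sequences of Mal'tsev conditions, defined in \S\ref{sec:prelim}. In \S\S\ref{sec:rad}--\ref{sec:pmn} we derive congruence identities from these conditions. In \S\S\ref{sec:label}--\ref{sec:rep} we show that when the conditions fail, the congruence variety contains large families of explicit lattices. For (2) and (3) we then construct lattices that lie outside the congruence variety although their sublattices with few generators lie inside. They take over the role that Haiman's lattices have in \cite{Freese94,FL}.

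\section{Preliminaries}\label{sec:prelim}

Throughout, $\V$ is a variety of algebras and $\K$ is its congruence variety. By \cite[Lemma~2.1]{FL}, every member of $\K$ is a homomorphic image of a sublattice of a member of $\Con(\V)$, and $\K$ does not change when $\V$ is replaced by its idempotent reduct. So \emph{we assume that $\V$ is idempotent}.

To show that $\K$ is not finitely based it is enough to find, for each $l\ge1$, a lattice outside $\K$ whose $l$-generated sublattices all lie in $\K$.

\subsection*{Semidistributive varieties}
We use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}[\normalfont(i)]
\item \textup{(\cite[Theorem 8.14]{KK}; see also \cite[Theorem 9.11]{HM})} $\K$ is join semidistributive if and only if $\V$ has terms $d_0(x,y,z)=x,d_1,\dots,d_n=z$ such that $d_i$ and $d_{i+1}$ agree at $(x,y,y)$ and at $(x,y,x)$ for even $i$, and at $(x,x,y)$ for odd $i$. In this case the members of\/ $\Con(\V)$ are meet semidistributive.
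\item \textup{(\cite[Corollary 4.7]{KS})} If the members of\/ $\Con(\V)$ are meet semidistributive, then the commutator satisfies $[\alpha,\beta]=\alpha\meet\beta$ throughout $\V$.
\item \textup{(\cite{Taylor})} If $\V$ satisfies a nontrivial idempotent Mal'tsev condition, such as the one in \textup{(i)}, then it has a Taylor term. This is a term $\tau$ that satisfies, for each place $j$, an identity $\tau(\bar w)\approx\tau(\bar w')$, where $\bar w,\bar w'$ are tuples of the variables $x,y$ with $w_j=x$ and $w'_j=y$.
\end{enumerate}
\end{theorem}

A \emph{tolerance} is a reflexive, symmetric, compatible relation. The transitive closure of a union of tolerances is a congruence. If $\mu\le\gamma$ and $\alpha$ are congruences, then $\gamma\cap(\alpha\circ\mu\circ\alpha)$ is a tolerance containing $\mu$.

\begin{lemma}\label{lem:shift}
Suppose that $\K$ is join semidistributive. Let $\mu\le\gamma$ and $\alpha_1,\dots,\alpha_m$ be congruences of a member of $\V$ with $\gamma\cap(\alpha_i\circ\mu\circ\alpha_i)\subseteq\mu$ for all $i$. Then $\gamma\meet(\mu\join\bigvee_i\alpha_i)=\mu$.
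\end{lemma}

\begin{proof}
By hypothesis each $\alpha_i$ centralizes $\gamma$ modulo $\mu$. So does $\mu$, and hence so does their join. Now apply Theorem~\ref{thm:known}(ii).
\end{proof}

\subsection*{Actions}
An \emph{action} of $\V$ on a set $A$ assigns to each term $f$ an idempotent operation $f^A$ of the same arity, in such a way that every identity of $\V$ of the form $f(x_{i_1},\dots,x_{i_k})\approx g(x_{j_1},\dots,x_{j_l})$ is preserved. Composition need not be preserved. Actions are instances of the h1 clone homomorphisms of \cite{BOP}.

\begin{lemma}\label{lem:action}
If $\V$ acts on $A$, then the congruence lattice of the algebra with universe $A$ and operations $f^A$ lies in $\K$.
\end{lemma}

\begin{proof}
By the Pixley--Wille algorithm \cite[Theorem 6.111]{ALV}, each congruence identity is equivalent to a conjunction of idempotent Mal'tsev conditions whose identities have the above form.
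\end{proof}

\subsection*{Two sequences of Mal'tsev conditions}
Let $F_2$ be the free algebra of $\V$ on $\sx,\sy$. We regard its elements as binary terms. It is a monoid with identity $\sx$ under the product $tt'=t(t'(\sx,\sy),\sy)$. A $4$-ary term $s$ is said to \emph{link} the elements
\[
s(\sx,\sy,\sx,\sy)\quad\text{and}\quad s(\sy,\sy,\sx,\sy),
\]
and $s(\sx,\sx,\sy,\sy)$ is the \emph{control} of this link. For $C\subseteq F_2$, let $C^+$ be the set of elements connected to $\sy$ by a finite chain of links with controls in $C$. Define
\begin{align*}
C_0&=\{\sy\},& C_{n+1}&=C_n^+,\\
H_0&=\{\sy\},& H_{n+1}&=\{w(\sx,\sy,\sy): w\text{ is a ternary term and }w(\sx,\sx,\sy)\in H_n\}.
\end{align*}
Our Mal'tsev conditions are $\sx\in C_n$ and $\sx\in H_n^+$. The links come from Day's terms~\cite{Day}, and $C\mapsto C^+$ is a version of the derivative of Dent, Kearnes and Szendrei~\cite{DKS}. The sets $H_n$ come from the terms of Hagemann and Mitschke~\cite{HaMi}; compare the order derivative of~\cite{Freese13}.

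For $C\subseteq F_2$ and a $k$-ary term $f$, define $f_C\colon\{0,1\}^k\to\{0,1\}$ as follows. Replace $0$ by $\sx$ and $1$ by $\sy$ in the argument, evaluate $f$, and return $1$ exactly when the result is in $C$. If $\sy\in C$ and $\sx\notin C$, then $f\mapsto f_C$ is an action of $\V$. This is the coloring technique of \cite[\S7]{BOP}.

\begin{lemma}\label{lem:terms}
Let $C,D\subseteq F_2$ and let $f$ be a term.
\begin{enumerate}[\normalfont(i)]
\item $C\subseteq C^+$ and $H_n\subseteq H_{n+1}$.
\item $C^+D^+\subseteq(CD)^+$.
\item If $f_{C^+}$ depends on its $j$th variable, then $f_C(\bar\epsilon)\le\epsilon_j$ for all $\bar\epsilon$.
\item If $\bar\epsilon\le\bar\delta$, then $f_{H_n}(\bar\epsilon)\le f_{H_{n+1}}(\bar\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), given a binary term $t$, use $s(z_0,z_1,z_2,z_3)=t(z_0,z_3)$ and $w(z_0,z_1,z_2)=t(z_0,z_2)$.

For (ii), let $u\in C^+$ and $v\in D^+$. Substitute $v$ for $\sx$ in a chain from $u$ to $\sy$. It is then enough to connect $s(v,\sy,v,\sy)$ to $s(\sy,\sy,v,\sy)$ whenever $s$ has control $t\in C$. Move the first argument along a chain from $v$ to $\sy$. A link $s'$ of that chain, with control $t'\in D$, yields the link
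\[
s\big(s'(z_0,z_1,z_2,z_3),\,s'(z_1,z_1,z_3,z_3),\,v(z_2,z_3),\,z_3\big),
\]
whose control is $tt'$.

For (iii), suppose $f_C(\bar\epsilon)=1$. Given $\bar\delta$, form $s$ by putting $z_{2\epsilon_j+\delta_j}$ in the $j$th place of $f$. The control of $s$ is in $C$. So $f_{C^+}(\bar\delta)$ does not change when all the $\delta_j$ with $\epsilon_j=0$ are set to $1$. Thus $f_{C^+}$ does not depend on these places.

For (iv), form $w$ by putting $z_{\epsilon_j+\delta_j}$ in the $j$th place of $f$.
\end{proof}

\begin{lemma}\label{lem:proper}
If $\K$ is proper, then $\sx\in C_n$ for some $n$.
\end{lemma}

\begin{proof}
Suppose $\sx\notin C=\bigcup_nC_n$. Since $C^+=C$, Lemma~\ref{lem:terms}(iii) shows that each $f_C$ is the meet of the variables on which it depends. So $\V$ acts on every semilattice by semilattice terms, and $\K$ contains all congruence lattices of semilattices. These satisfy no nontrivial identity, by Freese and Nation~\cite{FN}.
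\end{proof}

\section{Radicals of congruences}\label{sec:rad}

In this section we associate with each $C\subseteq F_2$ a congruence of the lattice $\Con(\alg A)$, for $\alg A\in\V$. It is analogous to the solvability congruences of \cite{HM,KK}.

A pair $\la a,b\ra$ is \emph{$C$-nil modulo} a congruence $\alpha$ if for every finite $D\subseteq C$ there is an $N$ such that $t(a,b)\mathrel\alpha b$ for all $t\in D^N$. Here $D^N$ is the finite set of products of $N$ members of $D$. Any larger $N$ then works too. Let $\rad_C\alpha$ be the transitive closure of the union of all tolerances that consist of such pairs. It is a congruence containing~$\alpha$.

\begin{lemma}\label{lem:rad}
Every pair in $\rad_C\alpha$ is $C$-nil modulo $\alpha$. The map $\rad_C$ is a closure operator that preserves finite meets. Hence its kernel is a congruence of\/ $\Con(\alg A)$.
\end{lemma}

\begin{proof}
Take a path from $b$ to $a$ whose edges lie in tolerances of nil pairs. We use induction on the number of edges outside $\alpha$; if there are none the claim is clear. Let $\la c,c'\ra$ be the first such edge, so that $b\mathrel\alpha c$. Given a finite $D\subseteq C$, choose $N$ for the pair $\la c',c\ra$. For $t\in D^N$ we have
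\[
t(c',b)\mathrel\alpha t(c',c)\mathrel\alpha c\mathrel\alpha t(c,b).
\]
So $z\mapsto t(z,b)$ turns our path into a path from $b$ to $t(a,b)$ with fewer edges outside $\alpha$. By induction the finitely many pairs $\la t(a,b),b\ra$ are nil. If $N'$ works for all of them, then $N'+N$ works for $\la a,b\ra$.

The same addition of exponents shows that $\rad_C\rad_C\alpha=\rad_C\alpha$. The map is clearly order-preserving, and a pair that is nil modulo $\alpha$ and modulo $\beta$ is nil modulo $\alpha\meet\beta$. Finally, a closure operator preserving finite meets is a lattice homomorphism onto its lattice of closed elements.
\end{proof}

\begin{theorem}\label{thm:rad}
Suppose that $\K$ is join semidistributive. If $\alpha,\gamma,\theta\in\Con(\alg A)$ and $\alpha\le\rad_C\theta$, then
\[
\gamma\meet(\theta\join\alpha)\le\rad_{C^+}\big(\theta\join(\gamma\meet\alpha)\big).
\]
\end{theorem}

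\begin{proof}
Replace $\theta$ by the right side, and then $\gamma$ by $\gamma\meet(\theta\join\alpha)$. Now $\theta=\rad_{C^+}\theta$, $\gamma\meet\alpha\le\theta$ and $\gamma\le\theta\join\alpha$, and we must show $\gamma\le\theta$. Put
\[
\alpha_1=\alpha\meet(\theta\join\gamma),\qquad
\theta_1=\rad_{C^+}(\theta\join\alpha_1),\qquad \mu=\gamma\meet\theta_1.
\]

We claim that $\gamma\cap(\alpha\circ\mu\circ\alpha)\subseteq\mu$. Let $a\mathrel\gamma b$ and $a\mathrel\alpha a'\mathrel\mu b'\mathrel\alpha b$, and let $D\subseteq C^+$ be finite. Choose a finite $D_0\subseteq C$ with $D\subseteq D_0^+$, and $N$ with $t(b',b)\mathrel\theta b$ for all $t\in D_0^N$. If $s$ has control $t\in D_0^N$, then
\[
s(a,b,a,b)\mathrel\alpha s(a',b',a,b)\mathrel\mu s(b',b',a,b)\mathrel\alpha s(b,b,a,b).
\]
The outer two elements are $\gamma$-related to $b$, and the inner two to $t(b',b)$. So both $\alpha$-edges lie in $\alpha_1$, and the outer elements are $\theta_1$-related. Since $D^N\subseteq(D_0^N)^+$ by Lemma~\ref{lem:terms}(ii), we get $u(a,b)\mathrel{\theta_1}b$ for all $u\in D^N$. Thus the tolerance $\gamma\cap(\alpha\circ\mu\circ\alpha)$ consists of pairs that are $C^+$-nil modulo $\theta_1$. It therefore lies in $\theta_1$, which proves the claim.

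Lemma~\ref{lem:shift}, applied to $\alpha$ and $\theta_1$, now gives $\gamma\le\theta_1$. So $\theta\join\gamma=\theta\join\alpha_1$ holds in the quotient of $\Con(\alg A)$ by the kernel of $\rad_{C^+}$. This quotient lies in $\K$, so there both joins equal $\theta\join(\gamma\meet\alpha_1)=\theta$. Hence $\gamma\le\rad_{C^+}\theta=\theta$.
\end{proof}

Let $\Theta_n$ be the kernel of $\rad_{C_n}$. Then $\Theta_0$ is the total congruence of $\Con(\alg A)$, and $\Theta_n$ is equality if $\sx\in C_n$.

\begin{corollary}\label{cor:levels}
Suppose that $\K$ is join semidistributive.
\begin{enumerate}[\normalfont(i)]
\item If $u\mathrel{\Theta_n}v$, then $x\meet(y\join v)\le y\join u\join(x\meet v)$ holds modulo $\Theta_{n+1}$ for all $x,y\in\Con(\alg A)$.
\item $\Con(\alg A)/\Theta_1$ is distributive.
\item If $\sx\in C_1$, then $\K$ is distributive. If $\sx\in C_2$, then $\K\subseteq\KB$.
\end{enumerate}
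\end{corollary}

\begin{proof}
For (i) take $\gamma=x$, $\theta=y\join u$ and $\alpha=v$. With $n=0$ and $u=0$ the inequality becomes a form of the distributive law, which gives (ii). Part (iii) follows from (i) and (ii).
\end{proof}

\section{A family of congruence identities}\label{sec:pmn}

For elements $\gamma,\alpha_1,\dots,\alpha_m$ of a lattice, let $\Phi_i$ be the map $\delta\mapsto\gamma\meet(\alpha_i\join\delta)$. For $m,n\ge1$ consider the statement that, whenever $\gamma\meet\alpha_i\le\beta\le\gamma$ for all $i$,
\begin{equation}\tag{$\mathrm P_{m,n}$}
\gamma\meet(\beta\join\alpha_1\join\dots\join\alpha_m)\le(\Phi_1\Phi_2\cdots\Phi_m)^n(\beta).
\end{equation}
This is equivalent to the identity obtained by substituting $(\beta\meet\gamma)\join\bigvee_i(\gamma\meet\alpha_i)$ for $\beta$. The case $(\mathrm P_{2,1})$ implies (P): take $\gamma=x$, $\alpha_1=z$, $\alpha_2=y\join(x\meet z)$ and $\beta=x\meet\alpha_2$. In the next theorem it is essential that $n$ does not depend on $m$.

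\begin{theorem}\label{thm:pmn}
Suppose that $\K$ is join semidistributive, $\sx\in C_2$, and $\sx\in H_n^+$ with $n\ge1$. Then $\K$ satisfies $(\mathrm P_{m,n})$ for every $m$.
\end{theorem}

\begin{proof}
Let $\beta$, $\gamma$ and the $\alpha_i$ be congruences of $\alg A\in\V$ as above. Replacing $\gamma$ by the left side, we may assume $\gamma\le\beta\join\bigvee_i\alpha_i$. Let $\mu$ be the right side. We must show $\gamma\le\mu$. By Corollary~\ref{cor:levels}(ii),
\begin{equation}\label{eq:nil}
\gamma\le\rad_{C_1}\beta .
\end{equation}
Let $\beta_0=\beta$, and let $\beta_{k+1}$ be the transitive closure of $\bigcup_i\gamma\cap(\alpha_i\circ\beta_k\circ\alpha_i)$. By Lemma~\ref{lem:shift}, $\gamma=\bigcup_k\beta_k$.

Put $\rho=(\alpha_1\join\beta)\circ\dots\circ(\alpha_m\join\beta)$, and let $G$ be the $n$th relational power of $\rho$. It is a reflexive subalgebra of $\alg A^2$ with $G\circ\beta=G$. We need two facts about it. The first is that
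\begin{equation}\label{eq:absorb}
c\mathrel G d\mathrel\rho d'\ \text{ and }\ t\in H_n\quad\text{imply}\quad c\mathrel G t(d',d).
\end{equation}
Indeed, take a $\rho$-path $c=c_0,\dots,c_n=d,c_{n+1}=d'$. There are $t_0=\sy,t_1,\dots,t_n=t$ and terms $w_i$ with $t_{i-1}=w_i(\sx,\sx,\sy)$ and $t_i=w_i(\sx,\sy,\sy)$. Then
\[
t_{i-1}(c_i,c_{i-1})=w_i(c_i,c_i,c_{i-1})\mathrel\rho w_i(c_{i+1},c_i,c_i)=t_i(c_{i+1},c_i),
\]
and \eqref{eq:absorb} follows.

A unary polynomial of the algebra $G$ is a pair $(g^0,g)$ of polynomials of $\alg A$, obtained from one term by using $G$-related parameters. The second fact is that
\begin{equation}\label{eq:pull}
a\mathrel\gamma b\ \text{ and }\ g(a)\mathrel\beta g(b)\quad\text{imply}\quad g^0(a)\mathrel\mu g^0(b).
\end{equation}
To see this, move all the parameters from $g$ back to $g^0$ in $nm$ simultaneous steps. At each stage the images of $a$ and $b$ are $\gamma$-related. If they are related by $\delta\ge\beta$ before a step along $\alpha_i\join\beta$, they are related by $\Phi_i(\delta)$ after it.

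A \emph{position} is a quadruple $(a^0,b^0,a,b)$ with $\la a^0,b^0\ra\in\gamma\setminus\mu$, $a^0\mathrel Ga$, $b^0\mathrel Gb$ and $a\mathrel\gamma b$. A polynomial $(g^0,g)$ of $G$ is \emph{legal} for it if $\la g^0(a^0),g^0(b^0)\ra\notin\mu$. In that case $(g^0(a^0),g^0(b^0),g(a),g(b))$ is again a position.

\medskip\noindent\emph{Claim.} For every position and every $\la u,v\ra\in\beta_k$ with $u\mathrel\gamma a$, there is a legal $(g^0,g)$ with $g(u)\mathrel\beta g(v)$.
\medskip

The claim proves the theorem. For if $\la a,b\ra\in\gamma\setminus\mu$, we can apply it to the position $(a,b,a,b)$ and the pair $\la a,b\ra$, contradicting \eqref{eq:pull}.

The claim is trivial for $k=0$. Assume it for $k$. Call a pair $\la u,v\ra$ \emph{prepared} for a position if there are an index $i$ and elements $u',v',p,q,p',q'$ such that
\begin{itemize}
\item $u,v,p,q$ lie in the $\gamma$-class of $a$, and $u',v',p',q'$ lie in one $\gamma$-class;
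\item $u\mathrel{\alpha_i}u'$, $v\mathrel{\alpha_i}v'$, $p\mathrel{\alpha_i}p'$, $q\mathrel{\alpha_i}q'$, and $u'\mathrel{\beta_k}v'$;
\item $a^0\mathrel Gp$, $a^0\mathrel Gp'$, $b^0\mathrel Gq$, and $b^0\mathrel Gq'$.
\end{itemize}
A legal polynomial sends a prepared pair to a pair prepared for the new position.

We first show that each $\beta_{k+1}$-pair in the $\gamma$-class of $a$ is joined by a path of prepared pairs. It is enough to treat a pair with $u\mathrel{\alpha_i}u'\mathrel{\beta_k}v'\mathrel{\alpha_i}v$. Choose a finite $D\subseteq C_1$ with $\sx\in D^+$. By \eqref{eq:nil} there is an $N$ with $t'(u,a)\mathrel\beta a$ and $t'(u,b)\mathrel\beta b$ for all $t'\in D^N$. By Lemma~\ref{lem:terms}(ii), $\sx\in(H_nD^N)^+$. So $u$ and $v$ are joined by a path of pairs
\[
\la s(u,v,u,v),\,s(v,v,u,v)\ra,
\]
where $s$ has control $tt'$ with $t\in H_n$ and $t'\in D^N$. Such a pair is $\alpha_i$-related, entry by entry, to $\la s(u',v',u,v),s(v',v',u,v)\ra\in\beta_k$. Put
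\[
p=t'(u,a),\quad p'=t(t'(u',a),p),\quad q=t'(u,b),\quad q'=t(t'(u',b),q).
\]
Then $a^0\mathrel Gp\mathrel{\alpha_i}t'(u',a)$. Hence $p\mathrel{\alpha_i}p'$, and $a^0\mathrel Gp'$ by \eqref{eq:absorb}. The same holds for $b^0$, $q$ and $q'$. Moreover $p'$, $q'$ and $s(u',v',u,v)$ are all $\gamma$-related to $t(t'(u',u),u)$. So the pair is prepared.

Next we show that a prepared pair $\la u,v\ra$ can be sent into $\beta$ by a legal polynomial. Let $\tau$ be a Taylor term. Since $\la a^0,b^0\ra\notin\mu$, there is a place $j$ such that
\[
g^0(z)=\tau(b^0,\dots,b^0,z,a^0,\dots,a^0),
\]
with $z$ in place $j$, satisfies $\la g^0(a^0),g^0(b^0)\ra\notin\mu$. Let $\tau(\bar w)\approx\tau(\bar w')$ be the Taylor identity for $j$. Form $g$ from $g^0$ by replacing $a^0,b^0$ with $p,q$ in the places where $\bar w$ has $x$, and with $p',q'$ in the places where it has $y$. Then $(g^0,g)$ is legal. Form $g'$ in the same way from $\bar w'$. The elements $g(u)$ and $g'(u')$ are $\alpha_i$-related, and they are $\gamma$-related by the Taylor identity. The same is true of $g(v)$ and $g'(v')$. Therefore
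\[
g(u)\mathrel\beta g'(u')\mathrel{\beta_k}g'(v')\mathrel\beta g(v).
\]
By the induction hypothesis a further legal polynomial sends $\la g(u),g(v)\ra$ into $\beta$.

Finally, given a path of prepared pairs, we treat its edges one at a time, applying each polynomial to the position and to the whole path. Edges already in $\beta$ stay there, and the others stay prepared. The composite proves the claim for $k+1$.
\end{proof}

\section{Labeled quasi-orders and the identities (B) and (P)}\label{sec:label}

Let $\alg K$ be a finite lattice, and let $R$ be a quasi-ordered set with a labeling $\lambda\colon R\to K$. A point $r$ is \emph{$k$-stable} if $k\le\lambda(r)$. For a down-set $I$ of $R$ put
\[
\Box_kI=\{r\in R:\text{every $k$-stable $r'\le r$ lies in $I$}\}.
\]
This is a closure operator on down-sets, it increases with $k$, and $\Box_0$ is the identity. Let $\alg K[R]$ be the set of pairs $(k,I)$ with $\Box_kI=I$. It is a lattice under the componentwise order, with
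\[
(k,I)\meet(k',I')=(k\meet k',I\cap I'),\qquad
(k,I)\join(k',I')=\big(k\join k',\Box_{k\join k'}(I\cup I')\big).
\]
We call $R$ \emph{antitone} if it is a poset and $r'\le r$ implies $\lambda(r')\ge\lambda(r)$.

\begin{lemma}\label{lem:cover}
Let $\varphi\colon Q\to R$ be an order-preserving surjection of labeled quasi-ordered sets, with $\lambda(q)\le\lambda(\varphi(q))$ for all $q$. Suppose that whenever $r\le\varphi(q)$ there is a $q'\le q$ with $\varphi(q')\ge r$ and $\lambda(q')\ge\lambda(r)$. Then $(k,I)\mapsto(k,\varphi^{-1}I)$ embeds $\alg K[R]$ into $\alg K[Q]$.
\end{lemma}

\begin{proof}
The first hypothesis gives $\varphi^{-1}\Box_kI\subseteq\Box_k\varphi^{-1}I$, and the second gives the reverse inclusion.
\end{proof}

\begin{lemma}\label{lem:height}
$\alg K[R]$ lies in the variety generated by the lattices $\alg K[R']$ in which $R'$ is a poset of finite height.
\end{lemma}

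\begin{proof}
Let $R'=R\times\{0,\dots,N\}$, labeled through its first coordinate, with $(r',i)<(r,j)$ when $r'\le r$ and $i<j$. Given values $(k,I)$ in $\alg K[R]$ for some variables, give them the values $(k,\Box_k(I\times\{0,\dots,N\}))$ in $\alg K[R']$. Let $(k_t,I_t)$ and $(k_t,I'_t)$ be the resulting values of a lattice term $t$. By induction, $r\in I_t$ implies $(r,j)\in I'_t$. The converse holds when $j$ exceeds the depth of $t$, because a point $r'$ witnessing $r\notin\Box_kI$ yields the witness $(r',j-1)$. So an identity that fails in $\alg K[R]$ fails in $\alg K[R']$ for large $N$.
\end{proof}

\begin{theorem}\label{thm:complete}
Every finitely generated free lattice of $\KB$ embeds into some $\alg K[R]$ with $\alg K$ finite and distributive. The same holds for $\KP$, with $R$ antitone.
\end{theorem}

\begin{proof}
Let $\alg L$ be such a free lattice, and let $h$ map it onto the free distributive lattice $\alg K$ on the same generators. A \emph{monomial} is a nonempty meet of generators of $\alg L$. For a monomial $z$ we have $z\le a$ if and only if $h(z)\le h(a)$. Hence $z\le a\join b$ implies $z\le a$ or $z\le b$. Let $a^\circ$ be the join of the monomials below $a$. It is the value of the disjunctive normal form of any term representing $a$. We first prove that
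\begin{equation}\label{eq:star}
x\le y\join a,\quad x\meet a\le y\quad\text{and}\quad a^\circ\le y\qquad\text{imply}\qquad x\le y.
\end{equation}

Write $u\lhd v$ if $u\le v$ and the conditions $x\le y\join v$, $x\meet v\le y$, $u\le y$ always imply $x\le y$. This relation is reflexive, and $u\lhd v$ implies $u\join c\lhd v\join c$. It is also transitive. Indeed, let $u\lhd v\lhd w$, $x\le y\join w$, $x\meet w\le y$ and $u\le y$. Then $v\lhd w$ gives $x\le y\join v$, and $u\lhd v$ gives $x\le y$. By (B), $(a\meet b)\join(a\meet c)\lhd a\meet(b\join c)$. Induction on a term $t$ with disjunctive normal form $\bigvee_iz_i$ now shows that $\bigvee_i(c\meet z_i)\lhd c\meet t$ for all $c\in L$. Taking $c=1$ gives $a^\circ\lhd a$, which is \eqref{eq:star}.

Let $R$ be the set of pairs $(F,k)$, where $F$ is a filter of $\alg L$ and $k\in K$, such that
\begin{itemize}
\item $h(x)\le k$ for some $x\in F$;
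\item if $a\join b\in F$ and $h(a\join b)\le k$, then $a\in F$ or $b\in F$.
\end{itemize}
The label of $(F,k)$ is $k$. For $\KB$ let $(F',k')\le(F,k)$ mean $F'\supseteq F$. For $\KP$ require also $k'\ge k$, so that $R$ is antitone.

\medskip\noindent\emph{Claim.} If $F$ is a filter and $c\notin F$, then there is $(F',k')\in R$ with $F\subseteq F'$, $c\notin F'$ and $h(c)\le k'$. If (P) holds and $(F,k)\in R$, we can also arrange that $k\le k'$.
\medskip

Let $M$ be an ideal containing $c$ that is maximal among those disjoint from $F$. Choose $x_0\in F$ with $h(x_0)$ least. If $x_0^\circ\notin M$, some monomial $z\le x_0$ is outside $M$. It lies below every member of $F$, and $(\up z,1)$ has the required properties.

So assume $x_0^\circ\in M$, and extend $F$ to a filter $F'$ that is maximal among those disjoint from $M$. Then
\begin{equation}\label{eq:dich}
a^\circ\in M\quad\text{implies}\quad a\in F'\cup M.
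\end{equation}
For otherwise the two maximality conditions provide $x\in F'$ and $y\in M$ satisfying the hypotheses of \eqref{eq:star}, whereas $x\nleq y$. Now suppose that $k'\ge h(x_0)$ and that every monomial $z$ with $h(z)\le k'$ lies in $F'\cup M$. By \eqref{eq:dich}, every $a$ with $h(a)\le k'$ lies in $F'\cup M$, and so $(F',k')\in R$. This applies to $k'=h(c\join x_0)$ and proves the first statement.

For the second, take $k'=h(c)\join k$, and note that $h(x_0)\le k$. We must show that a monomial $z\notin M$ with $h(z)\le k$ lies in $F'$. Choose $x\in F$ and $y\in M$ with $x\le x_0$ and $x\le y\join z$. By \eqref{eq:dich}, $x\meet z\in F'\cup M$. If $x\meet z\in F'$ we are done. Otherwise we may assume $x\meet z\le y$, and then (P) gives $x\le z\join(x\meet y)$. Since $(F,k)\in R$ and $x\meet y\notin F$, we get $z\in F$. The claim is proved.

Put $I_a=\{(F,k)\in R:a\in F\}$. This is a down-set, and $\Box_{h(a)}I_a=I_a$ by the claim. Clearly $I_{a\meet b}=I_a\cap I_b$. The definition of $R$ gives $I_{a\join b}\subseteq\Box_{h(a\join b)}(I_a\cup I_b)$, and equality holds because $I_{a\join b}$ is closed. So $a\mapsto(h(a),I_a)$ is a homomorphism. It is injective by the claim applied to principal filters.
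\end{proof}

\section{Lattices in $\K$}\label{sec:rep}

We now represent lattices $\alg K[R]$ by congruences. The algebras in the next lemma are modeled on those of Polin's variety \cite{Polin,DF}, with the external Boolean algebra replaced by a semilattice. A different modification of Polin's variety appears in~\cite{KV}.

Let $C\subseteq F_2$ with $\sy\in C$ and $\sx\notin C$. A \emph{$C$-base} for a finite lattice $\alg K$ is a finite meet semilattice $E$ together with
\begin{itemize}
\item an action of $\V$ such that $f^E(\bar e)\le e_j$ whenever $f_C$ depends on its $j$th variable;
\item a lattice embedding $k\mapsto\hat k$ of $\alg K$ into the lattice of congruences of $E$ with respect to $\meet$ and the $f^E$, such that $\hat 0$ is equality.
\end{itemize}
Write $e\cdot k$ for the least element of the $\hat k$-class of $e$. This is order-preserving in $e$. If $e\cdot k=e\cdot k'=e$, then meeting $e$ with the members of any path of $\hat k$- and $\hat k'$-edges starting at $e$ shows that $e\cdot(k\join k')=e$. So there is a largest $k$ with $e\cdot k=e$, and we take it as the label $\lambda(e)$. Then $e\cdot k$ is the largest $k$-stable element below $e$.

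\begin{lemma}\label{lem:polin}
Let $E$ be a $C$-base for $\alg K$. Let $Q$ be a poset with an order-preserving map to $E$, and let $Q_e$ be the fiber over $e$. Suppose that, for $d\le e$, each point of $Q_d$ lies below exactly one point of $Q_e$. Give the points of $Q_e$ the label $\lambda(e)$. Then $\alg K[Q]\in\K$.
\end{lemma}

\begin{proof}
A point of $Q_e$ is in $\Box_kI$ exactly when all the points of $Q_{e\cdot k}$ below it are in $I$. Let $A=\{(e,s):e\in E,\ s\subseteq Q_e\}$. For $s\subseteq Q_e$ let $s|_d$ be the set of points of $Q_d$ lying below a member of $s$. When $d\le e$, the map $s\mapsto s|_d$ is a Boolean homomorphism. Define
\begin{align*}
(e,s)\meet(e',s')&=(d,\ s|_d\cap s'|_d), & d&=e\meet e',\\
f^A\big((e_1,s_1),\dots,(e_l,s_l)\big)&=\big(d,\ f_C(s_1|_d,\dots,s_l|_d)\big), & d&=f^E(e_1,\dots,e_l).
\end{align*}
This makes $A$ a semilattice on which $\V$ acts. In the second line, only arguments with $d\le e_j$ affect the value of $f_C$.

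To $(k,I)\in\alg K[Q]$ we assign the equivalence relation on $A$ that relates $(e,s)$ and $(e',s')$ when $e\cdot k=e'\cdot k$ and the sets $s|_{e\cdot k}$ and $s'|_{e\cdot k}$ agree outside $I$. For related elements,
\begin{equation}\label{eq:agree}
s|_d\text{ and }s'|_d\text{ agree outside $I$ for every }d\le e\meet e'.
\end{equation}
Indeed, if $q\in Q_d\setminus I$, there is $q'\le q$ in $Q_{d\cdot k}\setminus I$. The point $q''\ge q'$ of $Q_{e\cdot k}$ is outside $I$. Moreover $q\in s|_d$ if and only if $q''\in s|_{e\cdot k}$, and likewise for $s'$.

By \eqref{eq:agree}, these relations are compatible with $\meet$ and the $f^A$, and the assignment preserves order and meets. It is injective, since $(e,\emptyset)$ is related to $(e',\emptyset)$ exactly when $e\mathrel{\hat k}e'$, and to $(e,\{q\})$ exactly when $q\in I$.

To check joins, take $(k,I)$ and $(k',I')$, and let $d=e\cdot(k\join k')$. Applying $k$ and $k'$ alternately leads from $e$ to $d$, so the join of the two relations relates $(e,s)$ to $(d,s|_d)$. On $Q_d$ the set $\Box_{k\join k'}(I\cup I')$ coincides with $I\cup I'$. Two subsets of $Q_d$ that agree outside $I\cup I'$ are connected by one change inside $I$ and one inside $I'$. So joins are preserved, and Lemma~\ref{lem:action} finishes the proof.
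\end{proof}

For a finite strictly descending sequence $c$ in a poset, write $\bar c$ for its last term and $c^-$ for the sequence with that term removed. Every sequence counts as an extension of itself.

\begin{lemma}\label{lem:forest}
Let $E$ be a $C$-base for $\alg K$, and let $R$ be a poset labeled in $\alg K$. Let $T$ be a set of nonempty finite strictly descending sequences in $R$, closed under nonempty initial segments. For $c\in T$ let $U_c$ be an up-set of $E$ with $U_{c^-}\subseteq U_c$, where $U_\emptyset=\emptyset$. Suppose that
\begin{enumerate}[\quad\normalfont(a)]
\item if $c\in T$ and $r\le\bar c$, then $c$ has an extension $c'\in T$ with $\bar c'\ge r$ and $\lambda(\bar c')\ge\lambda(r)$;
\item if $e\in U_c$, then $e\cdot\lambda(\bar c)\in U_c$;
\item if $e\in U_c\setminus U_{c^-}$, then $\lambda(e)\le\lambda(\bar c)$;
\item each point of $R$ is $\bar c$ for some $c\in T$ with $U_c\ne U_{c^-}$.
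\end{enumerate}
Then $\alg K[R]\in\K$.
\end{lemma}

\begin{proof}
Let $Q=\{(c,e):c\in T,\ e\in U_c\setminus U_{c^-}\}$, with $(c',e')\le(c,e)$ when $c'$ extends $c$ and $e'\le e$. The projection to $E$ satisfies the hypothesis of Lemma~\ref{lem:polin}: the point over $e$ above $(c',e')$ is given by the shortest initial segment $c$ of $c'$ with $e\in U_c$.

We apply Lemma~\ref{lem:cover} to the map $(c,e)\mapsto\bar c$. In view of (c) and (d), only its last hypothesis needs checking. Given $(c,e)\in Q$ and $r\le\bar c$, take $c'$ as in (a) and put $e'=e\cdot\lambda(\bar c')$. By (b), $e'\in U_{c'}$. Let $c''$ be the shortest initial segment of $c'$ with $e'\in U_{c''}$. Since $e\in U_{c''}$, it extends $c$. So $(c'',e')\le(c,e)$, $\bar c''\ge r$ and $\lambda(e')\ge\lambda(r)$.
\end{proof}

Conditions (a) and (d) hold automatically if $T$ consists of all nonempty finite strictly descending sequences and each $U_c$ is nonempty.

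Now let $\alg K$ be distributive. Let $X$ be its set of join irreducible elements, and put $X_k=\{x\in X:x\le k\}$. Let $J_N$ be the set of nonempty words over $X$ of length at most $N$. Let $E_N$ be the semilattice, under intersection, of those subsets of $J_N$ that are closed under extending words on the right within $J_N$. Let $\hat k$ relate two members of $E_N$ if they agree on all words whose last letter is outside $X_k$. We can pass from $e$ to $e\cap e'$ inside $E_N$ by deleting one word at a time, and it follows that $k\mapsto\hat k$ is a lattice embedding. The set $e\cdot k$ consists of all extensions of those words of $e$ whose last letter is outside $X_k$.

Suppose that $\sx\notin H_{N-1}^+$. Let a term $f$ act on characteristic functions, using $f_{H_{i-1}}$ at the words of length $i$. By Lemma~\ref{lem:terms}(iv) this defines an action on $E_N$. By parts (i) and (iii) of that lemma, $E_N$ is then an $H_{N-1}^+$-base for $\alg K$.

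\begin{theorem}\label{thm:rep}
Let $\alg K$ be a finite distributive lattice.
\begin{enumerate}[\normalfont(i)]
\item If $\sx\notin C_1$, then $\alg K[R]\in\K$ for every antitone $R$. Hence $\KP\subseteq\K$.
\item If $\sx\notin H_n^+$ for all $n$, then $\alg K[R]\in\K$ for every $R$. Hence $\KB\subseteq\K$.
\item If $\sx\notin H_1^+$, then $\alg K[E_2]\in\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) and (ii) we use Lemma~\ref{lem:forest}, with $T$ the set of all nonempty finite strictly descending sequences. The inclusions of varieties then follow from Theorem~\ref{thm:complete}.

In (i), the power set $E_1$ of $X$ is a $C_1$-base, since $C_1=H_0^+$. We have $e\cdot k=e\setminus X_k$. The sets $U_c=\{e:e\supseteq X\setminus X_{\lambda(\bar c)}\}$ satisfy (b) and (c), and they increase with $c$ because $R$ is antitone.

In (ii) we may assume, by Lemma~\ref{lem:height}, that $R$ is a poset whose chains have at most $N$ elements. For $c=(r_1,\dots,r_l)$ let $W_c$ be the set of words $x_1\cdots x_l$ with $x_i\notin X_{\lambda(r_i)}$ for all $i$. Let $U_c=\{e\in E_N:e\supseteq W_c\}$. These sets increase with $c$ and satisfy (b). If $e\in U_c\setminus U_{c^-}$, there is a word $w\in W_{c^-}$ outside $e$; when $l=1$ this is the empty word. For each $x\notin X_{\lambda(r_l)}$ we have $wx\in e$ and $e\setminus\{wx\}\in E_N$, so $x\notin X_{\lambda(e)}$. This proves (c).

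Part (iii) is Lemma~\ref{lem:polin} with $Q=E_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(1)}\label{sec:one}

If $\K$ is join semidistributive and not distributive, then $\sx\notin C_1$ by Corollary~\ref{cor:levels}. So $\KP\subseteq\K$ by Theorem~\ref{thm:rep}(i).

To realize $\KB$ and $\KP$ we define three ternary operations on $\{0,1\}^2$. Each is a pair of Boolean functions, one acting on each coordinate, and juxtaposition denotes meet:
\[
\mathsf b=\big(x(y\join z),\ x\big),\qquad
\mathsf m=\big(xyz,\ xy\join yz\join xz\big),\qquad
\mathsf p=\big(z(x\leftrightarrow y),\ z\big).
\]
Let $\V_{\mathrm B}$ be generated by $\la\{0,1\}^2,\mathsf b,\mathsf m\ra$, and $\V_{\mathrm P}$ by $\la\{0,1\}^2,\mathsf b,\mathsf m,\mathsf p\ra$. In both varieties the terms
\begin{equation}\label{eq:dterms}
x,\quad x,\quad \mathsf b(x,y,z),\quad \mathsf b(x,z,z),\quad \mathsf m(x,y,z),\quad
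\mathsf b(\mathsf b(z,x,x),y,y),\quad \mathsf b(z,x,y),\quad z
\end{equation}
satisfy the identities of Theorem~\ref{thm:known}(i). So both congruence varieties are join semidistributive.

Let $t=\mathsf b(\sy,\sx,\sx)$, which is the pair $(xy,y)$. The terms $\mathsf b(z_2,z_3,z_0)$, $\mathsf m(z_0,z_2,z_3)$ and $\mathsf b(z_3,z_2,z_0)$ link the consecutive members of the sequence
\[
\sx,\quad \mathsf b(\sx,\sy,\sy),\quad t,\quad \sy,
\]
with controls $\sy$, $t$ and $\sy$. Hence $t\in C_1$ and $\sx\in\{\sy,t\}^+\subseteq C_2$. By Corollary~\ref{cor:levels}, both congruence varieties satisfy (B). In $\V_{\mathrm P}$ we also have $\mathsf p(\sx,\sx,\sy)=\sy$ and $\mathsf p(\sx,\sy,\sy)=t$. So there $\sx\in H_1^+$, and (P) holds by Theorem~\ref{thm:pmn}.

In either variety, every term is a pair $(f,g)$ such that $f$ lies below each variable on which $g$ depends. Let $Z$ be the set of binary terms $(f,g)$ with $f(0,1)=1$. If a link has its control in $Z$, then its second coordinate does not depend on $z_0$ or $z_1$. So the linked terms have the same second coordinate, and therefore $\sx\notin Z^+$. Since $\sy\in Z$, we get $\sx\notin C_1$. In $\V_{\mathrm B}$ all first coordinates are monotone, so $H_n\subseteq Z$ and $\sx\notin H_n^+$ for every $n$. By Theorem~\ref{thm:rep}, the congruence varieties of $\V_{\mathrm B}$ and $\V_{\mathrm P}$ are exactly $\KB$ and $\KP$.

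That theorem also supplies the lattices needed to finish. If $\alg K$ and $R$ are two-element chains and $\lambda$ is the antitone bijection, then $\alg K[R]\in\KP$ is the pentagon. Next let $\alg K$ be the Boolean lattice with two atoms $a,b$, and let $R$ consist of two points, each below the other, labeled $a$ and $b$. Then $\alg K[R]\in\KB$, and (P) fails for $x=(0,R)$, $y=(a,\emptyset)$, $z=(b,\emptyset)$. So $\KP$ is nonmodular and $\KP\ne\KB$.\qed

\section{Proof of Theorem~\ref{thm:main}(2)}\label{sec:two}

By Corollary~\ref{cor:levels}(iii) it is enough to prove the following.

\begin{theorem}\label{thm:high}
If $\K$ is join semidistributive and $\sx\notin C_2$, then $\K$ is not finitely based.
\end{theorem}

We use a lattice with long chains of projectivities that break apart in sublattices with few generators. For modular lattices this method was used by Freese, Herrmann and Huhn~\cite{FHH}.

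By Lemma~\ref{lem:proper}, fix $n$ with $\sx\in C_n$. Let $l\ge1$, put $m=l+1$, and let $\alg D$ be the chain $\{0,1,\dots,nm\}$. We define
\[
\alg L_0=\alg D[R_0],\qquad \alg L_\nu=\alg L_{\nu-1}[R_\nu]\quad(1\le\nu\le n).
\]
An element of $\alg L_\nu$ is thus a tuple $k=(h(k),I_0,\dots,I_\nu)$ with $h(k)\in D$. The poset $R_0$ is a single point $p_0$ with label $nm$. For $\nu\ge1$ put $j=(n-\nu+1)m$. The poset $R_\nu$ consists of a least point $o$ and of points $a_i,b_i$ for $j-m\le i\le j$, ordered by
\[
a_i\ge a_{i'},\quad b_i\ge b_{i'},\quad b_i\ge a_{i'}\quad\text{if }i\le i';\qquad
a_i\ge b_{i'}\quad\text{if }i+2\le i'.
\]
Put $p_\nu=a_{j-m}$. We specify the labels by saying for which $k\in L_{\nu-1}$ a point is $k$-stable:
\begin{itemize}
\item $o$ is always $k$-stable;
\item $b_i$, and $a_i$ for $i<j$, are $k$-stable when $h(k)\le i$;
\item $a_j$ is $k$-stable when $h(k)\le j$ and $p_{\nu-1}\notin I_{\nu-1}$.
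\end{itemize}
Each condition defines an ideal of $\alg L_{\nu-1}$. For the last one this is because $p_{\nu-1}$ is stable whenever the first coordinate is at most $j$. Because of the point $o$, the map $k\mapsto(k,\emptyset)$ embeds $\alg L_{\nu-1}$ into $\alg L_\nu$, and we treat it as an inclusion. The next two lemmas prove Theorem~\ref{thm:high}.

\begin{lemma}
$\alg L_n\notin\K$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ maps a sublattice of $\Con(\alg A)$ onto $\alg L_n$, where $\alg A\in\V$. The image under $\psi$ of the restriction of $\Theta_\nu$ is a tolerance of $\alg L_n$. Let $\Psi_\nu$ be its transitive closure. Then $\Psi_0$ is total and $\Psi_n$ is equality. If a covering pair $u\prec v$ lies in $\Psi_\nu$, then it lies in the tolerance itself, as one sees by applying $w\mapsto(w\join u)\meet v$ to a path from $u$ to $v$. For such a pair Corollary~\ref{cor:levels}(i) gives
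\begin{equation}\label{eq:psi}
x\meet(y\join v)\le y\join u\join(x\meet v)\quad\text{modulo }\Psi_{\nu+1}.
\end{equation}

For $r\in R_\nu$, the elements $\la r\ra=(0,\dn r)$ and $\la r\ra_*=(0,\dn r\setminus\{r\})$ of $\alg L_\nu$ form a covering pair in $\alg L_n$. Say that a congruence \emph{collapses} $r$ if it contains this pair. We show by induction that $\Psi_\nu$ collapses $p_\nu$. This is clear for $\nu=0$, and it is a contradiction for $\nu=n$.

Suppose that $\Psi_{\nu-1}$ collapses $p_{\nu-1}$. Take $u=\la p_{\nu-1}\ra_*$, $v=\la p_{\nu-1}\ra$, $x=\la a_j\ra$ and $y=\la a_j\ra_*$, where $a_j\in R_\nu$. The point $a_j$ is $u$-stable but not $v$-stable. So $x\le y\join v$ and $x\meet(y\join u)=y$. Also $x\meet v=0$. By \eqref{eq:psi}, $\Psi_\nu$ collapses $a_j$.

Now suppose that $\Psi_\nu$ collapses $a_{i+1}$, where $j-m\le i<j$. For the element $k=(i+1,\emptyset,\dots,\emptyset)$ of $\alg L_{\nu-1}$, the point $a_{i+1}$ is $k$-stable and $a_i$ is not. The set $I=\dn a_i\setminus\{a_i,a_{i+1}\}$ is a down-set, and $w=(k,\Box_kI)$ satisfies
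\[
\la a_{i+1}\ra_*\le w,\qquad \la a_i\ra\le w\join\la a_{i+1}\ra,\qquad \la a_i\ra\meet w\le\la a_i\ra_*.
\]
Hence $\Psi_\nu$ collapses $a_i$. Repeating this step we reach $a_{j-m}=p_\nu$.
\end{proof}

\begin{lemma}
Every $l$-generated sublattice $\alg S$ of\/ $\alg L_n$ lies in $\K$.
\end{lemma}

\begin{proof}
Since $\alg D$ is a chain, $h(S)$ has at most $l$ elements. So for each $\nu\ge1$ there is an $i\notin h(S)$ with $j-m<i\le j$. Let $R'_\nu=R_\nu\setminus\{a_i,\dots,a_j\}$. Label its points in $\alg D$ by their subscripts, and give $o$ the label $nm$. Let $R'_0=R_0$. Each $R'_\nu$ is antitone and contains $p_\nu$.

If $h(k)\ne i$, then $(\Box_kI)\cap R'_\nu=\Box_{h(k)}(I\cap R'_\nu)$ for every down-set $I$ of $R_\nu$. To see this, let $r\in R'_\nu$ lie above a $k$-stable point $a_s\notin I$ with $s\ge i$. We need a $k$-stable point of $R'_\nu\setminus I$ below $r$. If $r\ge b_s$, take $b_s$. Otherwise $s=i$ and $r=a_{i-1}$. Then $h(k)\le i-1$, and we take $r$ itself.

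It follows that $k\mapsto(h(k),I_\nu\cap R'_\nu)$ is a homomorphism from $\alg S$ to $\alg D[R'_\nu]$. Stability in $R_\nu$ depends only on $h(k)$ and on whether $p_{\nu-1}\in I_{\nu-1}$. So the same rules label $R_\nu$ in $\alg K=\alg D[R'_{\nu-1}]$, and we obtain a homomorphism from $\alg S$ to $\alg K[R_\nu]$. For $\nu=1,\dots,n$ these homomorphisms separate the elements of $\alg S$. It remains to prove that $\alg K[R_\nu]\in\K$.

We first construct a base for $\alg K$. Write $p=p_{\nu-1}$; its label is $j$. Form the antitone poset $P$ by adding to $R'_{\nu-1}$ a maximal point $\tilde p$, with label $j-1$, whose strict lower bounds are the points of $\dn p$. For $(i,I)\in\alg K$ let $\tilde I=I\cup\{\tilde p\}$ if $i\ge j$ and $p\in I$, and let $\tilde I=I$ otherwise. Then $\tilde I$ is the closure $\Box_iI$ computed in $P$, and $(i,I)\mapsto(i,\tilde I)$ embeds $\alg K$ into $\alg D[P]$.

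Let $Q$ and $A$ be the poset and the semilattice used to represent $\alg D[P]$ in the proofs of Theorem~\ref{thm:rep}(i) and Lemmas~\ref{lem:forest} and~\ref{lem:polin}. They are finite. Put $\xi_i=\{i+1,\dots,nm\}$. For $e\subseteq\xi_0$, we identify $Q_e$ with the set of strictly descending sequences in $P$ whose last term is the only term $r$ with $e\supseteq\xi_{\lambda(r)}$. If $f_{C_2}$ depends on a variable, then by Lemma~\ref{lem:terms}(iii) the function $f_{C_1}$ lies below that variable, and so depends on it. Therefore $f^A$ lies below that variable too. As $\sx\notin C_2$, this shows that $A$ is a $C_2$-base for $\alg K$. For $k=(i,I)$ we have
\begin{equation}\label{eq:dot}
(e,s)\cdot k=\big(e\cap\xi_i,\ \{c\in s|_{e\cap\xi_i}:\bar c\notin\tilde I\}\big).
\end{equation}

Consider the following elements of $A$:
\[
\varepsilon_i=(\xi_i,\{(\tilde p)\})\ \ (i<j),\qquad
\varepsilon_j=(\xi_j,\{(\tilde p,p)\}),\qquad \varepsilon'=(\xi_j,\emptyset).
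\]
They satisfy $\varepsilon_0>\dots>\varepsilon_j>\varepsilon'$. We apply Lemma~\ref{lem:forest} to $R_\nu$ and the base $A$. Let $T$ consist of the nonempty strictly descending sequences in which $a_j$, if it occurs, is immediately preceded by $a_{j-1}$. Let $U_c=A$ if $\bar c=o$, and $U_c=\up\varepsilon'$ if $\bar c=b_j$. In the remaining cases $\bar c$ is $a_i$ or $b_i$, and we let $U_c=\up\varepsilon_i$. These sets increase with $c$.

Condition (a) needs checking only for $r=a_j<\bar c$. If $\bar c=b_j$, take $c'=c$. Otherwise $\bar c\ge a_{j-1}$, and we extend $c$ through $a_{j-1}$ to $a_j$. Condition (b) holds because, by \eqref{eq:dot}, the least element of $U_c$ is $\lambda(\bar c)$-stable. For (d) use the one-term sequences and $(a_{j-1},a_j)$.

For (c), we may assume that $\bar c$ is $a_i$ or $b_i$. Let $(e,s)\in U_c\setminus U_{c^-}$ be $k$-stable, where $k=(h(k),I)$. Since $e\supseteq\xi_i$, we have $h(k)\le i$. This is all we need unless $\bar c=a_j$. In that case $(e,s)\ge\varepsilon_j$ and $(e,s)\ngeq\varepsilon_{j-1}$. If $e$ contained $\xi_{j-1}$, the first condition would give $(\tilde p)\in s$, contrary to the second. So the first condition gives $(\tilde p,p)\in s$, and \eqref{eq:dot} shows that $p\notin I$. Thus $a_j$ is $k$-stable, as required.
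\end{proof}

\section{Proofs of Theorem~\ref{thm:main}(3) and Theorem~\ref{thm:five}}\label{sec:three}

\begin{theorem}\label{thm:middle}
Suppose that $\K$ is join semidistributive, $\sx\in C_2$, $\sx\notin H_1^+$, and $\sx\in H_n^+$ for some $n$. Then $\K$ is not finitely based.
\end{theorem}

The proof uses the combinatorics of subwords, in the spirit of the nonfinite basis results for Simon's hierarchy of monoids~\cite{BS}.

\begin{proof}
Given $l$, put $d=2^{2^l}$ and $m=nd+2$. Let $\alg K$ be the lattice of subsets of $X=\{1,\dots,m\}$. For a word $u=u_1\cdots u_r$ whose letters are elements of $K$, let
\[
\pi(u)=\{(x,y):x\in u_i\text{ and }y\in u_j\text{ for some }i\le j\}.
\]
A \emph{move} on a word replaces a factor $u$ having at most $d$ distinct letters by any word $v$ with $\pi(v)\subseteq\pi(u)$. Empty words are allowed. Let $R$ be the set of all words over $K$, where $w\le w'$ means that $w'$ can be reached from $w$ by moves. Label each word by its last letter, and the empty word by $\emptyset$. We have $wk\le w$. If $v\le w$ is $k$-stable, then $v\le vk\le wk$. Hence
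\begin{equation}\label{eq:box}
w\in\Box_kI\iff wk\in I .
\end{equation}

We show first that the $l$-generated sublattices of $\alg K[R]$ lie in $\K$. Let $(k_i,I_i)$ be $l$ elements. The $k_i$ generate a sublattice $\alg K'$ with at most $d$ elements. Let $1$ be the greatest element of $E_2$, and write $1\cdot u=(1\cdot u_1)\cdots u_r$. The word $xy$ is missing from $1\cdot u$ exactly when $(x,y)\in\pi(u)$, and the word $x$ exactly when $(x,x)\in\pi(u)$. So for words $u,v$ over $K'$ and any $w\in R$,
\begin{equation}\label{eq:transfer}
1\cdot u\le1\cdot v\quad\text{implies}\quad wu\le wv .
\end{equation}
Fix $w\in R$ and put
\[
I'_i=\{e\in E_2: e\cdot k_i\le1\cdot v\text{ for some word $v$ over $K'$ with }wv\in I_i\}.
\]
In $E_2$ we have $e\in\Box_kI$ if and only if $e\cdot k\in I$. So $(k_i,I'_i)\in\alg K[E_2]$. For a lattice term $t$, let $(k_t,I_t)$ and $(k_t,I'_t)$ be its values at the $(k_i,I_i)$ and at the $(k_i,I'_i)$. Then, for all words $u$ over $K'$,
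\[
wu\in I_t\iff1\cdot u\in I'_t .
\]
For variables this follows from \eqref{eq:box} and \eqref{eq:transfer}. It passes to meets trivially, and to joins by \eqref{eq:box} and its analogue in $E_2$. Taking $u$ empty and letting $w$ vary, we see that the $(k_i,I_i)$ satisfy every $l$-variable identity of $\alg K[E_2]$. By Theorem~\ref{thm:rep}(iii) they generate a member of $\K$.

By Theorem~\ref{thm:pmn} it remains to show that $(\mathrm P_{m,n})$ fails in $\alg K[R]$. Take
\[
\alpha_i=(\{i\},\emptyset),\qquad\gamma=(\emptyset,R),\qquad\beta=(\emptyset,\dn X),
\]
where $X$ is regarded as a one-letter word. By \eqref{eq:box} the left side is $\gamma$, and the right side contains the empty word only if $w_0=(\{1\}\{2\}\cdots\{m\})^n$ satisfies $w_0\le X$. We show that $X$ cannot be reached from $w_0$.

For $Y\subseteq X$, call a word $w$ \emph{$Y$-thin} if each of its letters has at most one element outside $Y$, and let $w_Y$ be the sequence of these elements. A \emph{descent} is a term of a sequence that is larger than the next term. Deleting a term, or repeating it in place, does not increase the number of descents. Call $w$ \emph{tame} if there are $j$ and $Y$, with $0\le j<n$ and $|Y|\le jd$, such that $w$ is $Y$-thin and $w_Y$ has at most $n-1-j$ descents. The word $w_0$ is tame and the word $X$ is not. So it is enough to show that tameness survives a move that replaces $u$ by $v$.

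Suppose that $u_Y$ has no subsequence $x,y,x$ with $x\ne y$. Then $\pi(u)$ is antisymmetric outside $Y$. Since $\pi(v)\subseteq\pi(u)$, the word $v$ is $Y$-thin, and $v_Y$ arises from $u_Y$ by deleting and repeating terms. So the same $j$ and $Y$ work for the new word.

Suppose instead that $u_Y$ has such a subsequence. Delete from $w_Y$ everything after its first $x$, up to and including its second $x$. This lowers the number of descents, so $j+1<n$. Let $Y'$ be the union of $Y$ and the letters of $u$. Then $|Y'|\le(j+1)d$, and $Y'$ contains every letter of $v$. The new word is $Y'$-thin, and its sequence is a subsequence of the shortened one. So $j+1$ and $Y'$ work.
\end{proof}

To prove Theorem~\ref{thm:main}(3), let $\KP\subsetneq\K\subsetneq\KB$. By part (1), $\K$ is join semidistributive. By Theorem~\ref{thm:high} we may assume $\sx\in C_2$. Since (P) fails in $\K$, Theorem~\ref{thm:pmn} gives $\sx\notin H_1^+$. Since $\KB\nsubseteq\K$, Theorem~\ref{thm:rep}(ii) gives $\sx\in H_n^+$ for some $n$. Now Theorem~\ref{thm:middle} applies.\qed

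\medskip
We turn to Theorem~\ref{thm:five}. The five listed varieties are finitely based, and by Theorem~\ref{thm:main}(1) they are distinct congruence varieties. Let $\K$ be a finitely based congruence variety that is proper and not distributive. It is join semidistributive by Theorem~\ref{thm:FL}. Parts (1) and (2) of Theorem~\ref{thm:main} give $\KP\subseteq\K\subseteq\KB$, and part (3) shows that $\K$ is $\KP$ or $\KB$.\qed

\medskip
By \cite{DF}, the congruence variety of Polin's variety is contained in the nonmodular congruence variety $\KP$. It is therefore join semidistributive, and it equals $\KP$ by Theorem~\ref{thm:main}(1). We close with the two other consequences stated in the introduction.

\begin{corollary}
There is an eight-element algebra generating a variety whose congruence variety is join semidistributive and not finitely based.
\end{corollary}

\begin{proof}
On $\{0,1\}^3$ take the operations $\mathsf b$ and $\mathsf m$ with their first coordinate repeated, together with
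\[
\mathsf p_1=\big(z(x\leftrightarrow y),\ z,\ z\big),\qquad
\mathsf p_2=\big(xyz,\ z(x\leftrightarrow y),\ z\big).
\]
As in \S\ref{sec:one}, the terms \eqref{eq:dterms} give join semidistributivity, and $\sx\in\{\sy,t\}^+\subseteq C_2$ for $t=(xy,xy,y)$. We have $\mathsf p_1(\sx,\sx,\sy)=\sy$, $\mathsf p_1(\sx,\sy,\sy)=\mathsf p_2(\sx,\sx,\sy)$ and $\mathsf p_2(\sx,\sy,\sy)=t$. So $\sx\in H_2^+$.

Every term $(f_1,f_2,g)$ satisfies $f_1(\bar\epsilon)\le f_2(\bar\delta)$ for $\bar\epsilon\le\bar\delta$, and $f_2$ lies below each variable on which $g$ depends. So the members of $H_1$ have $f_2(0,1)=1$, and links with such controls preserve the third coordinate. Hence $\sx\notin H_1^+$, and Theorem~\ref{thm:middle} applies.
\end{proof}

\begin{corollary}
There is an algorithm that decides, for a finite algebra of finite signature, whether the variety it generates has a finitely based congruence variety.
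\end{corollary}

\begin{proof}
From the idempotent term operations of arity at most four we can test the condition of Theorem~\ref{thm:known}(i). We can also compute the increasing sequences $C_n$, $H_n$ and $H_n^+$ until they stabilize. If $\sx$ lies in no $C_n$, then $\K$ is the variety of all lattices by Lemma~\ref{lem:proper}. Otherwise $\V$ satisfies an idempotent Mal'tsev condition that fails in semilattices, where each $C_n$ is $\{\sy\}$. Then $\K$ is proper by \cite[Theorem A.2]{KK}. In this case the results above show that $\K$ is finitely based if and only if it is join semidistributive, $\sx\in C_2$, and $\sx$ lies either in $H_1^+$ or in no~$H_n^+$.
\end{proof}

\end{document}
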